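\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\T{{\mathbb T}}
\def\cL{{\mathcal L}}\def\cE{{\mathcal E}}\def\cD{{\mathcal D}}\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}\def\cT{{\mathcal T}}\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}\def\cM{{\mathcal M}}
\def\fc{{\mathsf c}}\def\fs{{\mathsf s}}\def\fm{{\mathfrak m}}\def\one{{\mathbf 1}}
\def\tr{\operatorname{Tr}}\def\Op{\operatorname{Op}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}

\begin{document}
\title{The threshold of the one-atom maser with coherent atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
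\maketitle

\paragraph{Abstract.} We study the field of a lossless cavity crossed by a regular beam of two-level atoms prepared in an arbitrary mixed state. For almost every coupling, we prove that the maser threshold lies exactly at population inversion, whatever the coherence of the atoms. Below it there is a unique invariant state, and every initial state converges to it in trace norm. Above it there is no invariant state, and the photon number escapes to infinity. The result is non-perturbative. It includes atoms phase locked to the cavity, for which the field moves only through exponentially rare transitions between infinitely many wells.

\section{Introduction}

A basic question about an open quantum system is whether it settles into a stationary state. Repeated interaction systems, where a small system meets a chain of independent probes one at a time, are among the few Hamiltonian models in which this can be decided without perturbation theory. Their reduced dynamics is the iteration of a single completely positive map; see \cite{BJM} for a review. In finite dimension this map always has an invariant state. In infinite dimension existence is the main issue, since the probes may pump energy into the system for ever.

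The standard example is the one-atom maser \cite{FJM,MWM}, in which two-level atoms cross a cavity and interact with one mode of the field. For thermal atoms the answer is known. In the absence of resonances, Bruneau and Pillet \cite{BP} proved that an invariant state exists exactly when the temperature is positive, and Bruneau \cite{Br} proved that it attracts every state. The associated quantum trajectories are studied in \cite{BBP}. These works rest on gauge invariance, which makes the photon number a classical birth and death chain with an explicit Gibbs measure.

Atoms prepared by a classical field carry a coherence between their two levels, and this structure disappears. For pure atoms, Slosser, Meystre and Braunstein \cite{SMB,SM} found explicit pure stationary states, the tangent and cotangent states. Simulations motivated by quantum batteries \cite{SSBR} show that, when the coupling is not fine-tuned, the field reaches very long-lived states which slowly leak towards larger photon numbers. B\"ucher et al.\ \cite{BGK} introduced a class of quantum birth and death chains containing the perfectly tuned maser, and proved irreducibility for mixed atoms; see also \cite{GHK}. B\"ucher \cite{Bu} gave sufficient conditions for the existence and for the absence of an invariant state, and obtained relaxation for random interaction times. For a fixed interaction time his conditions fail as soon as the atoms have any coherence, because the coherent transition amplitudes dominate the incoherent rates near every zero of the Rabi oscillation. There is no general principle to fall back on either: in the homogeneous chains of \cite{BGK,Bu}, some non-inverted atoms admit no invariant state and some inverted atoms admit one. To our knowledge, the existence of an invariant state for the non-resonant maser has not been decided for any mixed non-diagonal atomic state.

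We decide it for all mixed atomic states whose two populations differ, under a Diophantine condition on the coupling. Coherence does not shift the threshold: the field relaxes if the ground level is the more populated one, and escapes otherwise. The coupling, the detuning and the coherence need not be small.

Section \ref{sec:model} describes the model, and Section \ref{sec:results} states the results (Theorems \ref{thm:relax} and \ref{thm:escape}). In Section \ref{sec:proof} we derive them from a local statement on the sign of the photon current. That statement is proved in Sections \ref{sec:locked} and \ref{sec:irr}.

\section{Description of the model}\label{sec:model}

\subsection{The Jaynes--Cummings propagator}

The field lives on $\ell^2(\N)$, with number operator $N=a^*a$ and shift $S|n\rangle=|n+1\rangle$. An atom lives on $\C^2$, with lowering operator $b$. They interact for a time $\tau$ through
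\[
H=\omega N+\omega_0b^*b+\tfrac\lambda2(a^*\otimes b+a\otimes b^*),\qquad \lambda\ne0 .
\]
As in \cite{BP,Br} we put $\xi=(\lambda\tau/2\pi)^2$ and $\eta=((\omega_0-\omega)\tau/2\pi)^2$. With $\theta(n)=\pi\sqrt{\xi n+\eta}$, let
\[
\fc(n)=\cos\theta(n)\pm i\pi\sqrt\eta\,\frac{\sin\theta(n)}{\theta(n)},\qquad
\fs(n)=\pi\sqrt{\xi n}\,\frac{\sin\theta(n)}{\theta(n)} .
\]
The sign is that of the detuning and plays no role. Up to a scalar phase and a fixed rotation of the field, $e^{-i\tau H}=e^{-i\tau\omega(N+b^*b)}U$, where, in the basis (excited, ground),
\[
U=\begin{pmatrix}\bar\fc(N+1)&-S^*\fs(N)\\ \fs(N)S&\fc(N)\end{pmatrix}.
\]

\subsection{The reduced dynamics}

The atoms are prepared by a source of frequency $\omega_L$: the $n$-th one enters in the state $e^{-in\tau\omega_Lb^*b}\rho_\cE e^{in\tau\omega_Lb^*b}$. In the frame rotating at $\omega_L$, the field state after $n$ atoms is $\cL^n(\rho)$, where
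\[
\cL(\rho)=e^{-i\gamma N}\tr_{\C^2}\!\big[U(\rho\otimes\rho_\cE)U^*\big]e^{i\gamma N},\qquad \gamma=(\omega-\omega_L)\tau .
\]
States are always density matrices. The choice $\omega_L=0$ gives the map of \cite{BP,Br}, now with a general $\rho_\cE$. The choice $\omega_L=\omega$ gives $\gamma=0$, the \emph{phase-locked} maser of \cite{SM,BGK,SSBR}. After a rotation we may assume that
\[
\rho_\cE=\frac12\begin{pmatrix}1+z&r\\ r&1-z\end{pmatrix},\qquad r\ge0,\quad r^2+z^2\le1 .
\]
Thus $z$ is the population inversion and $r$ the coherence.

\section{Asymptotic behavior of $\cL$}\label{sec:results}

\subsection{Rabi resonances}

The function $\fs$ vanishes at the points $x_k=(k^2-\eta)/\xi$. If one of them is a positive integer, it is called a Rabi resonance, and the field cannot cross it. We exclude resonances quantitatively:
\begin{equation}\label{D}
\text{there are } c,A>0 \text{ such that }\ |\xi n+\eta-k^2|\ge ck^{-A}\ \text{ for all integers } n,k\ge1. \tag{D}
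\end{equation}
For every $\eta$, the Borel--Cantelli lemma gives \eqref{D} for almost every $\xi$. For $\eta=0$ it holds whenever $\xi$ is neither rational nor a Liouville number.

\subsection{Relaxation and escape}

We first recall the thermal case.

\begin{theorem}[\cite{BP,Br}]
Let $r=0$ and $|z|<1$, and suppose there is no Rabi resonance. If $z<0$, every state converges in trace norm to the state proportional to $\big(\frac{1+z}{1-z}\big)^N$. If $z\ge0$, there is no invariant state.
\end{theorem}

From now on we make the following assumptions:
\begin{equation}\label{ass}
\eqref{D}\text{ holds},\qquad r>0,\qquad r^2+z^2<1,\qquad \gamma/2\pi\text{ is an integer or is irrational}.
\end{equation}

\begin{theorem}\label{thm:relax}
Assume \eqref{ass} and $z<0$. Then $\cL$ has a unique invariant state $\rho_+$. It is faithful, $\tr(\rho_+e^{L\sqrt N})<\infty$ for every $L$, and every state $\rho$ satisfies
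\[
\lim_{n\to\infty}\|\cL^n(\rho)-\rho_+\|_1=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:escape}
Assume \eqref{ass} and $z>0$. Then $\cL$ has no invariant state. For every state $\rho$ and every $m$,
\[
\lim_{n\to\infty}\frac1n\sum_{t<n}\tr\big[\cL^t(\rho)\one(N\le m)\big]=0 .
\]
\end{theorem}

\begin{remark}
We do not treat the threshold $z=0$ itself, pure atoms, or non-integer rational $\gamma/2\pi$. We do not know whether \eqref{D} can be replaced by the mere absence of resonances.
\end{remark}

\section{Proof of Theorems \ref{thm:relax} and \ref{thm:escape}}\label{sec:proof}

\subsection{Strategy of the proof}

Near $x_k$ the problem is semiclassical, with a parameter $h$ of order $1/k$. For phase-locked atoms, the phase $\phi$ of the field relaxes to $0$. The photon number then relaxes to a stable point between two consecutive zeros, which we call a well. This happens for either sign of $z$, so the outcome is decided by rare transitions between wells.

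The picture behind the proof, in the spirit of \cite{FW}, is that a zero can be crossed only when the phase slips to $\pi$. Indeed, a wave function confined to an arc of the circle does not feel the position of $x_k$ relative to the lattice, and it would be trapped if $x_k$ were an integer.

We make phase slips typical by conjugating with an exponential weight $W(\phi)$. The conjugated classical flow turns out to be integrable. It carries each well to the zero on its left if $z<0$, and to the zero on its right if $z>0$. An algebraic identity expresses the current through that zero in terms of the mass which arrives there. Hence a nearly stationary state which is not too small near $x_k$ carries a current with the sign of $z$ (Proposition \ref{prop:local}). Applied to the resolvent of $\cL$, this gives both theorems.

The analytic tools are classical: exponential weights \cite{Ma}, defect measures \cite{Ge,Zw}, and positive commutator estimates near a sink \cite{Me}. The observable $Z$ which gives the identity is a non-commutative version of the scale function of a birth and death chain. A diagonal observable of this type is used in \cite{Bu}.

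\subsection{The current and the local statement}

Let $V\psi=U(\psi\otimes\rho_\cE^{1/2})$. This is an isometry into $\ell^2\otimes M_2(\C)$, where $M_2(\C)$ carries the Hilbert--Schmidt product. The dual of $\cL$ is $T(X)=V^*e^{i\gamma N}Xe^{-i\gamma N}V$. For $\rho\ge0$, the current through the bond $(n-1,n)$ is $J_n=\tr[(\cL\rho-\rho)\one(N\ge n)]$. Explicitly,
\begin{equation}\label{current}
J_n=\fs(n)\Big\{\fs(n)\Big(\tfrac{1+z}2\rho_{n-1,n-1}-\tfrac{1-z}2\rho_{nn}\Big)+r\re\big(\bar\fc(n)\rho_{n-1,n}\big)\Big\}.
\end{equation}

We embed $\ell^2(\N)$ in $\ell^2(\Z)=L^2(\T)$ by $|n\rangle=e^{in\phi}$, and set $\fc=1$, $\fs=0$ on the negative integers. We regard $\Psi=\rho^{1/2}$ as the sequence of its rows, so that $\tr(\rho X)=\langle\Psi,X\Psi\rangle$. Scalar products are antilinear on the left. To each $k\ge1$ we attach
\[
h=\frac{\pi\xi}{2k},\qquad y=h(N-x_k),\qquad W=e^{f(\phi)/h}.
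\]
Here $f=0$ if $\gamma/2\pi$ is irrational, while in the phase-locked case
\[
f(\phi)=\int_0^\phi p(t)\,dt\ \ge0,\qquad p(\phi)=\operatorname{artanh}(r\sin\phi).
\]
We write $y_n=h(n-x_k)$, and add an index $k$ to $W$ when necessary.

Let $\Omega=1/\cosh(\Lambda y)$. Conjugation by $e^{\pm\Lambda y}$ is an imaginary translation of $\phi$. Hence, for $a(\phi)$ holomorphic near $\T$,
\begin{equation}\label{sech}
\|\Omega\,a\,\Omega^{-1}\|\le2\sup_{|\im\phi|=\Lambda h}|a(\phi)| .
\end{equation}
In particular $\|\Omega\Psi\|\le C_\Lambda\|\Omega W\Psi\|$ for large $k$.

\begin{prop}\label{prop:local}
Assume \eqref{ass} and $z\ne0$. There is $C_0$ with the following property. Let $\rho\ge0$ depend on $k$, where $k\to\infty$ along some sequence. Put $u=W\rho^{1/2}$, $\Pi=\one(|y|\le2k^{2/3})$ and $J=J_{\lceil x_k\rceil}$. Suppose that, for some $M>0$,
\begin{enumerate}
\item[\rm(H1)] $\|e^{-M|y|}u\|=O(1)$ and $\tr\rho\le e^{O(k)}$;
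\item[\rm(H2)] $\|\Pi(\cL\rho-\rho)\Pi\|_1=O(e^{-C_0k})$;
\item[\rm(H3)] $zJ\le O(e^{-C_0k})$.
\end{enumerate}
Then $\|\one(|y|\le y_1)u\|\to0$ for every fixed $y_1$.
\end{prop}

\subsection{Invariant states are attractive}

The next lemma follows a standard pattern; compare \cite{BGK,GHK}.

\begin{lemma}\label{lem:mixing}
An invariant state $\rho_+$ is faithful, and $\|\cL^n\rho-\rho_+\|_1\to0$ for every state $\rho$.
\end{lemma}

\begin{proof}
Since $\rho_\cE$ is invertible, the Kraus operators $K_i$ of $\cL$ span the same space as the four entries of $e^{-i\gamma N}U$. By \eqref{D}, $\fs(n)\ne0$ for $n\ge1$. Also $\fc(n)\ne0$: this is clear if $\eta>0$, and if $\eta=0$ then $\xi$ is irrational.

The support of $\rho_+$ is invariant under the $K_i$. Their span contains the diagonal operator $D=e^{-i\gamma N}(\fc(N)-\bar\fc(N+1))$, which is compact and of infinite rank. Applying the raising Kraus operator, we find $\psi$ in the support with $D\psi\ne0$. The spectral projections of $D$ at nonzero eigenvalues are limits of polynomials in $D$. So the support contains a nonzero finitely supported vector. Lowering it gives $|0\rangle$, and raising then gives every $|n\rangle$.

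Let $X$ be bounded and self-adjoint, and put $Y_n=T^nX$. Then
\[
\sum_i\|(Y_nK_i-K_iY_{n+1})\rho_+^{1/2}\|_2^2=\tr(\rho_+Y_n^2)-\tr(\rho_+Y_{n+1}^2),
\]
which is summable in $n$. Any weak limit point $(Y,Y')$ of $(Y_n,Y_{n+1})$ therefore satisfies $YK_i=K_iY'$. Hence $Y$ commutes with all $K_iK_j^*$. Their span contains a weighted shift with nonzero weights, together with its adjoint. Thus $Y$ is a scalar, necessarily $\tr(\rho_+X)$. So $\cL^n\rho\to\rho_+$ weakly, and weak convergence of states to a state implies convergence in trace norm \cite[Chapter 2]{Si}.
\end{proof}

\subsection{An estimate on the resolvent}

For $\epsilon>0$, the map $\cR_\epsilon=\epsilon(1+\epsilon-\cL)^{-1}$ is a convex combination of powers of $\cL$. If $\rho=\cR_\epsilon\rho_0$, then
\begin{equation}\label{res}
\cL\rho-\rho=\epsilon(\rho-\rho_0).
\end{equation}
Let $I_k=[x_k,x_{k+1})$ and $m_k=\tr[\rho\,\one(N\in I_k)]$. Put $P_k=\one(N\ge x_{k/4})$ if $z<0$, and $P_k=\one(N\le x_{4k})$ if $z>0$.

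\begin{prop}\label{prop:res}
Let $C_1=2C_0$. For every $L>0$ there is $k_0$ such that, for $k\ge k_0$, $\epsilon\le e^{-C_1k}$ and any state $\rho_0$,
\[
m_k\le e^{-Lk}+\epsilon\,e^{C_1k}\tr(\rho_0P_k).
\]
\end{prop}

\begin{proof}
Suppose that this fails along a sequence $k\to\infty$. Let $w_j=\|\Omega_jW_j\rho^{1/2}\|$, with $\Lambda$ to be chosen below. Then $m_k\le C_\Lambda w_k^2$, and $w_j\le e^{C_2j}$ with $C_2$ independent of $\Lambda$.

Let $k'$ maximize $e^{-M_0|j-k|}w_j$ over $j\ge1$, where $M_0=4C_2+2L+1$. Since $w_k\ge ce^{-Lk/2}$, we have $|k'-k|\le k/2$. Moreover $w_{k'}\ge w_k$, and $w_j\le e^{M_0|j-k'|}w_{k'}$ for all $j$. We check the hypotheses of Proposition \ref{prop:local} at $k'$ for $\rho/w_{k'}^2$.

The function $W_{k'}/W_j=e^{2(k'-j)f/\pi\xi}$ is bounded by $e^{C|j-k'|}$ in a fixed complex strip. For $|j-k'|\le k'/2$, \eqref{sech} therefore gives
\[
\|\one(N\in I_j)u\|\le C_\Lambda e^{(C+M_0)|j-k'|},
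\]
and $|y|\ge|j-k'|-C$ on $I_j$. On the rest of the lattice $|y|\ge k'/4$, and we use $\|u\|\le C_\Lambda e^{(C_2+L)k'}$. So (H1) holds with an $M$ independent of $\Lambda$. We choose $\Lambda=M+1$.

By (H1), $\tr(\Pi\rho)\le e^{o(k)}w_{k'}^2$. We also have $\Pi\le P_k$ and $\epsilon\tr(\rho_0P_k)\le Ce^{-C_1k}w_{k'}^2$. Hence \eqref{res} gives (H2). It also gives
\[
J_n=\epsilon\tr[(\rho-\rho_0)\one(N\ge n)]=\epsilon\tr[(\rho_0-\rho)\one(N<n)] .
\]
The first form if $z<0$, and the second if $z>0$, show that $zJ\le\epsilon\tr(\rho_0P_k)$. This is (H3).

Proposition \ref{prop:local}, (H1) and $\Lambda>M$ now imply $\|\Omega u\|\to0$. But $\|\Omega u\|=1$ by construction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relax}}

Take $\rho_0=|0\rangle\langle0|$ and $\epsilon=e^{-C_1K}$. By Proposition \ref{prop:res}, $m_k\le e^{-Lk}$ for $k_0(L)\le k\le K$. Choose $n$ with $n-1,n\in I_K$. By \eqref{current} and \eqref{res},
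\[
\tr[\rho\,\one(N\ge n)]=J_n/\epsilon\le2m_K/\epsilon\le2e^{(C_1-L)K}.
\]
Taking $L>C_1$, we see that the states $\rho$ are tight as $K\to\infty$. A subsequence therefore converges in trace norm to a state $\rho_+$, which is invariant by \eqref{res}. It satisfies $m_k\le e^{-Lk}$ for every $L$ and all $k\ge k_0(L)$. Lemma \ref{lem:mixing} gives the remaining assertions. \qed

\subsection{Proof of Theorem \ref{thm:escape}}

Let $\rho_0$ be supported in $\{N\ge x_{8K}\}$. Put $C_3=16C_1+1$, $\epsilon=e^{-C_3K}$ and $L=C_3+1$. For large $K$, Proposition \ref{prop:res} gives $m_K\le e^{-LK}$, and $m_k\le2e^{-K}$ for $K\le k\le16K$. With $n$ as above,
\[
\tr[\rho\,\one(N<n)]=-J_n/\epsilon\le2e^{-K}.
\]
So $\cR_\epsilon\rho_0$ has mass $O(Ke^{-K})$ below $x_{16K}$. It is thus within $e^{-K/3}$, in trace norm, of a state supported in $\{N\ge x_{16K}\}$.

We iterate with $K$ replaced by $2^iK$, and call $\epsilon_i$ the corresponding parameters. If $K$ is large, the states $\cR_{\epsilon_i}\cdots\cR_{\epsilon_0}\rho_0$ stay within $1/2$ of states whose supports go to infinity. If an invariant state $\rho_+$ existed, Lemma \ref{lem:mixing} would give $\cR_{\epsilon_i}\rho_0\to\rho_+$. The maps $\cR_{\epsilon_j}$ are commuting contractions which fix $\rho_+$, so the products would converge to $\rho_+$ too. This is a contradiction.

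Finally, $T$ preserves finitely supported matrices. Every weak$^*$ limit point of the Ces\`aro means of $\cL^t\rho$ is therefore an invariant positive trace class operator, hence zero. \qed

\section{Proof of Proposition \ref{prop:local} for phase-locked atoms}\label{sec:locked}

\subsection{Preliminaries}\label{ssec:prelim}

This subsection applies to both cases in \eqref{ass}. We call \emph{window} the region $|y|\le k^{2/3}$. ``Polynomially bounded'' means $O(h^{-C})$, and we write $\|v\|_*=\|e^{-M|y|}v\|$. By (H1) and \eqref{sech}, $\|\Psi\|_*=O(1)$.

Since $\theta=\pi k\sqrt{1+2y/\pi k}$, the functions $\fc$ and $\fs$ are holomorphic and bounded at bounded complex distance from the window. We remove their common sign $(-1)^k$, which does not affect $T$. They then equal $\cos y$ and $\sin y$ up to $O(h(1+|y|^2))$, and have full expansions in powers of $h$, locally uniformly in $y$. By \eqref{D}, $1/y$ and $1/\fs$ are polynomially bounded on the lattice points of the window. We write $V=\sum_{j=-1}^1v_j(N)S^j$.

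Call $X$ \emph{admissible} if $\|X\|\le e^{C_0k/2}$ and $X$ differs by $O(e^{-k^{5/4}})$ from its compression to the window. By (H1) and (H2),
\begin{equation}\label{stat}
\tr[\rho\,(TX-X)]=O(e^{-ck})\quad\text{for admissible }X,
\end{equation}
and $J_n=J+O(e^{-C_0k})$ in the window. The Fourier coefficients of $W$ satisfy $|W_d|\le e^{Ck-c|d|}$, where $C$ depends only on the model. We fix $C_0$ large in terms of this constant. All operators to which \eqref{stat} is applied below are then admissible.

We use the semiclassical calculus on $\T$, with $y$ dual to $\phi$ \cite[Chapters 4 and 5]{Zw}. For $a\in C_c^\infty(\R\times\T)$, the operator $\Op(a)$ is multiplied on both sides by a cutoff in $y$ equal to $1$ near the support of $a$. A vector $v$ is \emph{negligible} on an open set if $\Op(a)v=O(h^\infty)$ for all $a$ supported there. Passing to a subsequence, $u$ has a locally finite defect measure $\mu\ge0$:
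\[
\langle u,\Op(a)u\rangle\to\int a\,d\mu .
\]
We must prove that $\mu=0$. It suffices to show that $\mu$ vanishes near the strip $|y|\le\pi/2$. Indeed, replacing $k$ by $k+j$ translates $y$ by $-j\pi+o(1)$ and multiplies $u$ by a fixed positive analytic function. It also preserves (H1), (H3) and \eqref{stat}, which is all we use.

Finally we introduce the meromorphic functions of $n$
\[
g(n)=\frac{e^{-y_n^2}}{n-x_k},\qquad G(n)=-\sum_{j\ge1}g(n+j),
\]
so that $G(n)-G(n-1)=g(n)$. We write $G$ also for $G(N)$. By \eqref{D}, $G$ and $G'$ are polynomially bounded on $\Z$, and $g'<0$ there. We need two further properties.
\begin{itemize}
\item On each side of $y=0$, $G$ is the restriction to the lattice of a real constant plus a function holomorphic in the corresponding half-plane. That function is $-\sum_{j\ge1}g(n+j)$ on the right and $\sum_{j\ge0}g(n-j)$ on the left. In horizontal strips, and away from $\re y=0$, it is $O(e^{-(\re y)^2/2})$ uniformly in $h$.
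\item $[G,V]=hV_1$, where $V_1$ has the same form as $V$, with holomorphic coefficients of Gaussian decay. The reason is that $v_1(n)$ and $v_{-1}(n-1)$ are multiples of $\fs(n)$, which cancels the pole of $g$.
\end{itemize}

\subsection{Conjugation by exponential weights}

In the rest of Section \ref{sec:locked} we take $\gamma=0$. The following lemma is stated for a general exponent $f$, since we shall use it for several weights.

\begin{lemma}\label{lem:conj}
Let $f$ be real on $\T$, and holomorphic with $|f'|\le\beta$ for $|\im\phi|\le2\kappa$. Put $W=e^{f/h}$, and define the functions $q_j=W^{-1}(ih\partial_\phi)^jW$. Let $R\ge12\beta$ and $j_0=\lfloor\kappa R/12h\rfloor$. Then $|q_j|\le(R/4)^j$ for $j\le j_0$ and $|\im\phi|\le\kappa$.

Let $b$ be polynomially bounded on the lattice, and suppose that in the disc $|y-y_l|\le R$ it is the restriction of a polynomially bounded holomorphic function. Then
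\[
(Wb(y)\Psi)_l=\sum_{j<j_0}\frac{b^{(j)}(y_l)}{j!}\,(q_jW\Psi)_l
+O\big(h^{-C}\|W\|_\infty e^{-\kappa R/12h}\big)\sum_me^{-\kappa|l-m|/2}\|\Psi_m\| .
\]
\end{lemma}

\begin{proof}
Cauchy's estimate on a circle of radius $\min(\kappa,jh/\beta)$ gives $|q_j|\le(e\max(\beta,jh/\kappa))^j$, which proves the first claim.

The matrix of $Wb(y)$ is $W_{l-m}b(y_m)$. Expand $b(y_m)$ about $y_l$ to order $j_0$. The matrix $(y_m-y_l)^jW_{l-m}$ is that of $q_jW$. The Taylor remainder is $O(h^{-C}(2h|d|/R)^{j_0})$ for all $d=l-m$. To conclude, combine
\[
|W_d|\le\|W\|_\infty e^{\beta\kappa/h-\kappa|d|}\qquad\text{with}\qquad
e^{-\kappa|d|/2}(2h|d|/R)^{j_0}\le(3e)^{-j_0}\le e^{-2j_0}.\qedhere
\]
\end{proof}

Return to our weight $W$, and fix $R$ so large that the error is exponentially small, even after multiplication by $\sum_d|W_d|$. The series converges geometrically. Each $q_j$ is a polynomial in $h$ with constant term $(ip)^j$, and the Cauchy estimate also holds for complex $h$. Hence, where $b$ is holomorphic, $Wb(y)W^{-1}$ acts as a pseudodifferential operator with a full expansion in $h$ and principal symbol $b(\zeta)$, where
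\[
\zeta=y+ip(\phi).
\]
By \eqref{sech}, it is also bounded there for the norm $\|\cdot\|_*$, by $C\sup|b|$.

We need a version with two variables. Let $Q(y,y')$ be holomorphic and $a(\phi)$ analytic, and let $K[Q,a]$ have the matrix $(W^2a)_{n-m}Q(y_n,y_m)$. Write
\begin{equation}\label{middle}
(W^2a)_{n-m}=\sum_l\overline{W_{l-n}}\,(Wa)_{l-m},
\end{equation}
and expand $Q$ about $(y_l,y_l)$, with Taylor coefficients $Q_{ij}(y_l)$. The same estimates give, up to exponentially small errors,
\[
K[Q,a]=W\Big(\sum_{i,j<j_0}\bar q_i\,Q_{ij}(y)\,q_j[a]\Big)W,\qquad q_j[a]=W^{-1}(ih\partial_\phi)^j(Wa).
\]
We call the symbol of the middle factor the \emph{symbol} of $K[Q,a]$. Its principal part is $Q(\bar\zeta,\zeta)a$. Its next term is a linear combination of $a$ and $a'$ with smooth coefficients.

\subsection{The conjugated flow}

The operator $\hat V=WVW^{-1}$ has principal symbol
\[
v=\begin{pmatrix}\cos\zeta&-e^{-i\phi}\sin\zeta\\ e^{i\phi}\sin\zeta&\cos\zeta\end{pmatrix}\rho_\cE^{1/2},
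\qquad \langle v,v\rangle=\cosh2p-r\sin\phi\,\sinh2p=1 .
\]
The last identity is the reason for our choice of $p$. It follows that $\hat V^*\hat V=1+h\Op(\sigma)+O(h^2)$ for a smooth real function $\sigma$, and that
\begin{equation}\label{gen}
\hat V^*\Op(a)\hat V-\Op(a)=h\Op(\cD a)+O(h^2),\qquad \cD a=\dot a+\sigma a .
\end{equation}
The dot is the derivative along the vector field $\dot y=-i\langle v,\partial_\phi v\rangle$, $\dot\phi=i\langle v,\partial_yv\rangle$. Multiplying out the matrices gives
\begin{equation}\label{flow}
\dot\phi=r\sin\phi,\qquad \dot\zeta=\sin\zeta\,\big(z\sin\bar\zeta+r\cos\phi\,\cos\bar\zeta\big).
\end{equation}
Likewise, $\hat V_1=WV_1W^{-1}$ has a principal symbol $v^1$ satisfying
\[
\langle v,v^1\rangle=\Gamma:=e^{-\zeta^2}\dot\zeta/\zeta ,
\]
which is a smooth function by \eqref{flow}.

Put $y_*=\arctan(-r/z)$. We call the equilibria $(y_*+j\pi,0)$ the \emph{wells}. Define
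\[
\alpha(\phi)=-z\int_0^\phi\frac{dt}{1-r^2\sin^2t},\qquad
Y(\phi)=\arctan\big(r\sin\phi\,\cot\alpha(\phi)\big),\qquad |\phi|\le\pi .
\]
Since $z\neq0$ and $r^2+z^2<1$,
\begin{equation}\label{angle}
\alpha(\pi)=-\frac{\pi z}{\sqrt{1-r^2}}\quad\text{satisfies}\quad 0<|\alpha(\pi)|<\pi .
\end{equation}
Thus $Y$ is continuous, $|Y|<\pi/2$, $Y(0)=y_*$ and $Y(\pm\pi)=0$. Let $\cT_j$ be the graph of $j\pi+Y$. For $z<0$, define the \emph{bands}
\[
\cB_j=\{-\pi/2\le y-j\pi\le Y_0(\phi)\},\qquad Y_0(\phi)=\arctan\frac{r\cos\phi}{\sqrt{1-r^2}} .
\]
For $z>0$, take their mirror images under $y\mapsto-y$.

\begin{lemma}\label{lem:flow}
The bands contain no well, and the vector field points strictly out of them. A trajectory with $\sin\phi\ne0$ which has never met a band in the past lies on some $\cT_j$. Along $\cT_j$, the quantity $\arg\sin\zeta-\alpha(\phi)$ is constant.
\end{lemma}

\begin{proof}
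The real part of \eqref{flow} is $\dot y=z(\sin^2y+\sinh^2p)+r\cos\phi\sin y\cos y$. It is invariant under $(y,z)\mapsto(-y,-z)$, so we may take $z<0$. Then $Y_0(0)<y_*<\pi/2$. On $y=-\pi/2$ we have $\dot y=z\cosh^2p<0$. On $y=Y_0(\phi)$,
\[
\frac d{dt}(\tan y-\tan Y_0)=\big(z+\sqrt{1-r^2}\big)\frac{r^2}{1-r^2}>0 .
\]
Next, \eqref{flow} gives $\frac d{dt}\arg\sin\zeta=-\frac z2\sinh2p$. This says that $\arg\sin\zeta-\alpha(\phi)$ is a first integral where $\sin\phi\ne0$.

As $t\to-\infty$ we have $\phi\to0$, and between two bands the only equilibrium on $\phi=0$ is a well. A trajectory which stays between two bands therefore comes from that well, and its first integral vanishes modulo $\pi$. Since $\cot\arg\sin\zeta=\tan y/(r\sin\phi)$, it lies on $\cT_j$.
\end{proof}

\subsection{An identity for the current}

Define the observable
\[
Z(n,m)=(W^2)_{n-m}\,\frac{G(n)-G(m)}{n-m},
\]
where the quotient means $G'(n)$ on the diagonal. Let $\varkappa=(W^2)_0\sum_n|g'(n)|$. By our choice of $C_0$, we have $0<\varkappa\le e^{C_0k/2}$, and $Z-\varkappa\one(y<0)$ is admissible. Hence
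\begin{equation}\label{ZJ}
\tr[\rho\,(TZ-Z)]=-\varkappa J+O(e^{-ck}).
\end{equation}

\begin{lemma}\label{lem:identity}
In the window, $TZ-Z=h[G,\cQ]+h^2\cQ^1$, where $\cQ$ and $\cQ^1$ are finite sums of operators $K[Q,e^{il\phi}]$ with bounded holomorphic $Q$. The functions $\cD(1/p)$ and $\im\Gamma/p$ extend smoothly across $p=0$. The symbols of $\cQ$ and $\cQ^1$ are, respectively,
\[
\tfrac{ih}2\,\cD(1/p)+O(h^2)\qquad\text{and}\qquad \im\Gamma/p+O(h).
\]
Moreover, $\sigma=r$ on $\phi=0$ and $\sigma=-r$ on $\phi=\pi$.
\end{lemma}

\begin{proof}
Let $t_{ij}(n,m)=\langle v_i(n+i),v_j(m+j)\rangle$, continued holomorphically in $n$ and $m$. Then $(TX)(n,m)=\sum t_{ij}(n,m)X(n+i,m+j)$. Put
\begin{align*}
F_l&=\sum_{j-i=l}t_{ij}-\delta_{l0},\\
F^1_l&=\sum_{j-i=l}t_{ij}\,\big(G(n+i)-G(n)-G(m+j)+G(m)\big).
\end{align*}
Like $[G,V]$, the function $F_l^1$ is holomorphic and $O(h)$. We have
\[
(TZ-Z)(n,m)=\sum_l(W^2)_{n-m-l}\,\frac{(G(n)-G(m))F_l(n,m)+F^1_l(n,m)}{n-m-l},
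\]
where terms with a zero denominator are defined by continuity in $n$.

The identity $V^*V=1$ holds on every translate of the lattice. So $F_l=0$ when $n-m=l$. There we also have $F_l^1=(G(m)-G(n))\delta_{l0}=0$. Therefore
\[
Q_l=\frac{F_l}{y-y'-hl},\qquad Q_l^1=\frac{h^{-1}F^1_l}{y-y'-hl}
\]
are holomorphic and bounded. The formula for $TZ-Z$ follows, with
\[
\cQ=\cQ[1],\qquad \cQ[a]=\sum_lK[Q_l,e^{il\phi}a],\qquad \cQ^1=\sum_lK[Q^1_l,e^{il\phi}].
\]
The principal symbol of $\cQ^1$ is $(\bar\Gamma-\Gamma)/(\bar\zeta-\zeta)=\im\Gamma/p$.

To find the symbol of $\cQ$, use $F_l=h(n-m-l)Q_l$. For analytic $a(\phi)$ this gives
\[
T(W^2a)-W^2a=-i\,\cQ[2pa+ha'] .
\]
By \eqref{gen}, the left side has symbol $h\cD a+O(h^2)$. The symbol of $\cQ[a]$ has the form $A_0a+h(A_1a+A_2a')+O(h^2)$, with smooth $A_i$. Comparing the two sides gives $A_0=0$ and $A_1(2pa)+A_2(2pa)'=i\cD a$. Taking $a=1$ and $a=e^{i\phi}$, we get $A_1=\frac i2\cD(1/p)$ wherever $p\ne0$.

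In particular, $\cD(1/p)=(\sigma-r\sin\phi\;p'/p)/p$ is smooth. This forces $\sigma=r\cos\phi$ where $p=0$.
\end{proof}

The identity involves the vector $u^G=WG\Psi$. Because of the constants in $G$, this vector may be as large as a power of $1/h$. We therefore have to separate the curves $\cT_j$ with superpolynomial accuracy. Let $G_j$ be the value of $G$ at the lattice point closest to the $j$-th well, and put $u_j=u^G-G_ju$. We write $\epsilon_h$ for any quantity which is $O(h^\infty)(1+\|u^G\|_*)$.

\subsection{Estimates near $\phi=0$}

\begin{lemma}\label{lem:true}
If $y_0\notin y_*+\pi\Z$, there is $c>0$ such that $\|\one(|y-y_0|\le c)\Psi\|=O(e^{-ck})$.
\end{lemma}

\begin{proof}
Let $\Theta=e^{-(y-y_0)^2/h}$, for the moment with any real $y_0$. Let $\Psi'=b(y)S^i\Psi$, with $b$ bounded and holomorphic near the window. By Lemma \ref{lem:conj}, $W\Psi'$ has norm $e^{o(k)}$ in the window. Its part outside the window contributes $O(e^{-k^{5/4}})$ to $\Theta\Psi'=\Theta W^{-1}(W\Psi')$. Now $W^{-1}$ is exponentially small away from $\phi=0$, and $\Theta$ is a convolution in $\phi$ whose kernel is dominated by a Gaussian of variance $2h$. Hence, for every $\delta>0$,
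\begin{equation}\label{phase}
\|\one(|\phi|\ge\delta)\Theta\Psi'\|=O(e^{-c_\delta k}).
\end{equation}

We first show that $J$ is exponentially small. Take $y_0=0$, multiply \eqref{current} by $(-1)^n\Theta_n^2/y_n$, and sum over the window. Since $\fs/y$ is holomorphic, the right side is a sum of terms $\langle\Theta\Psi',(-1)^N\Theta\Psi''\rangle$. These are exponentially small by \eqref{phase}, because $(-1)^N$ translates $\phi$ by $\pi$. On the left, the residue theorem gives
\[
\sum_n(-1)^n\Theta_n^2/y_n=-\frac{\pi}{h\sin\pi x_k}+O(e^{-ck}).
\]
Thus $J=O(e^{-ck})$.

Now take $y_0$ as in the statement. Multiply \eqref{current} by $\Theta_n^2/\fs(n)$ and sum. The left side is exponentially small, by \eqref{D}. On the right, so are the terms with $|y_n-y_0|\ge\delta$. In the other terms $\Theta_n/\Theta_{n-1}=1+O(\delta)$, and by \eqref{phase} we may replace $S$ by $1+O(\delta)$. We obtain
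\[
\big(z\sin y_0+r\cos y_0+O(\delta)\big)\|\Theta\Psi\|^2=O(e^{-c_\delta k}).
\]
The first factor is nonzero for small $\delta$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:axis}
{\rm(a)} If $(y_0,0)$ is not a well, then $\Op(a)u$ and $\Op(a)u^G$ are $\epsilon_h$ for all $a$ supported in some neighborhood of that point.

{\rm(b)} Let $\varepsilon>0$ be small and $\delta\le\delta_0(\varepsilon)$. Let $a$ be supported in $\{|y-y_*-j\pi|<\varepsilon,\ |\phi|<\delta\}$, with $|a|\le1$. Then
\[
\|\Op(a)u_j\|^2\le C\varepsilon^2\,\mu\{|y-j\pi|\le5,\ |\phi|\le4\delta\}+o(1)+\epsilon_h^2 ,
\]
where $C$ does not depend on $\varepsilon$, $\delta$ or $a$.
\end{lemma}

\begin{proof}
For $|t|\le3\delta$, let $f_t(\phi)=f(t)+p(t)\sin(\phi-t)$ and $e_t=e^{(f_t-f)/h}$. Since $f''(0)=r>0$, the difference $f-f_t$ is comparable to $\operatorname{dist}(\phi,t)^2$ for small $\delta$. So the function $E=h^{-1/2}\int_{-3\delta}^{3\delta}e_t^2\,dt$ is bounded above, and it is bounded below on $|\phi|\le2\delta$. The constants do not depend on $\delta$ once $h$ is small.

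Let $\chi(\phi)$ be a cutoff equal to $1$ on $|\phi|\le\delta$ and supported in $|\phi|<2\delta$. For $v\in\{u,u^G,u_j\}$, write
\[
\chi v=h^{-1/2}\int\frac{\chi e_t}{E}\;e_tv\,dt .
\]
The $n$-th derivative of $\chi e_t/E$ is $O(h^{-n/2})$, so this multiplier does not move $y$, up to $O(h^\infty)$. Let $|a|\le1$ be supported in $\{|y-y_0|<\varepsilon,\ |\phi|<\delta\}$. The Cauchy--Schwarz inequality in $t$ gives
\begin{equation}\label{fbi}
\|\Op(a)v\|^2\le Ch^{-1/2}\int\|\one(|y-y_0|\le2\varepsilon)\,e_tv\|^2dt+\epsilon_h^2 .
\end{equation}
Here $e_tv=e^{f_t/h}b(y)\Psi$, with $b=1$, $G$ or $G-G_j$. The new exponent is small: $f_t$ and $f_t'$ are $O(\delta)$ for $|\im\phi|\le2$.

For (a), choose $\varepsilon$ so that $\Psi$ is exponentially small on $|y-y_0|\le3\varepsilon$, by Lemma \ref{lem:true}. The Fourier coefficients of $e^{f_t/h}$ are $O(e^{C\delta/h-|d|})$. So the integrand in \eqref{fbi} is exponentially small if $\delta$ is small enough.

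For (b), take $y_0=y_*+j\pi$. The function $G-G_j$ is holomorphic and $O(\varepsilon)$ in the disc $|y-y_0|\le3\varepsilon$. Apply Lemma \ref{lem:conj} to $f_t$, with $\kappa=1$ and $R=\varepsilon$. For $\delta\le c\varepsilon$ its error is exponentially small, so
\[
\|\one(|y-y_0|\le2\varepsilon)\,e_tu_j\|\le C\varepsilon\|\one(|y-y_0|\le1)\,e_tu\|+O(h^\infty).
\]
Insert this in \eqref{fbi}, and use that $E$ is bounded and is exponentially small for $|\phi|\ge4\delta$.
\end{proof}

\subsection{Propagation}

Let $\chi_j(y)=\chi_0(y-j\pi)$ be a smooth partition of unity, with $\chi_0'$ supported very close to $\pm\pi/2$.

\begin{lemma}\label{lem:prop}
The norm $\|u^G\|_*$ is polynomially bounded. The vectors $u$ and $u^G$ are negligible in a neighborhood of the bands. For each $j$, $\|\chi_ju_j\|=O(1)$.
\end{lemma}

\begin{proof}
Let $v=W(G-g_0)\Psi$, with $g_0=0$ or $g_0=G_j$. Then $W(G-g_0)V\Psi=\hat Vv+h\hat V_1u$. For real $a$, apply \eqref{stat} to $(G-g_0)W\Op(a)W(G-g_0)$. By \eqref{gen},
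\[
\langle v,\Op(\cD a)v\rangle+2\re\langle v,\Op(a\Gamma)u\rangle
=O(h)\big(\|\Op(\tilde\chi)v\|^2+\|\Op(\tilde\chi)u\|^2\big)+\epsilon_h^2 ,
\]
where $\tilde\chi$ is any cutoff equal to $1$ near the support of $a$. The same identity holds for $v=u$ without the term containing $\Gamma$.

Let $\chi\ge0$ be a cutoff with $\dot\chi\le0$ outside a closed set $\Sigma$. Take $a=\chi^2e^{K\cos\phi}$. Outside $\Sigma$ we have $\cD a\le(\sigma-Kr\sin^2\phi)a$, and $\sigma=-r$ on $\phi=\pi$. For large $K$ it follows that $\cD a\le-c\chi^2+C\chi_1^2$. Here $\chi_1$ may be supported in any prescribed neighborhood of $\operatorname{supp}\chi\cap(\Sigma\cup\{\phi=0\})$. The sharp G\aa rding inequality gives
\begin{equation}\label{comm}
\|\Op(\chi)v\|^2\le C\|\Op(\chi_1)v\|^2+C\|\Op(\tilde\chi)u\|^2+Ch\|\Op(\tilde\chi)v\|^2+\epsilon_h^2 .
\end{equation}
The second term on the right is absent when $v=u$. We use \eqref{comm} three times.

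First, Lemma \ref{lem:conj} shows that $\|\one(|y|\ge R+1)u^G\|_*$ is polynomially bounded. Take $\chi=\chi(y)$ equal to $1$ for $|y|\le R+2$, and $\Sigma=\{|y|\ge R+2\}$. Lemma \ref{lem:axis} bounds $u^G$ near $\phi=0$. So \eqref{comm} gives $\|u^G\|_*^2\le h^{-C}+o(1)\|u^G\|_*^2$. This is the first claim, and from now on $\epsilon_h=O(h^\infty)$.

Second, by the strict transversality in Lemma \ref{lem:flow}, there are nested cutoffs $\chi$ which equal $1$ on a fixed neighborhood of $\cB_j$, vanish near the wells, and satisfy $\dot\chi\le0$ everywhere. For these we take $\Sigma=\emptyset$, and the term with $\chi_1$ is $O(h^\infty)$ by Lemma \ref{lem:axis}(a). Each use of \eqref{comm} then gains a factor $h$. By induction $u$ is negligible near $\cB_j$, and then so is $u^G$.

Third, take $\chi=\chi_j$, $v=u_j$ and $\Sigma=\operatorname{supp}\chi_j'$. We have just shown that $u_j$ is negligible near $\Sigma$. It is bounded near $\operatorname{supp}\chi_j\cap\{\phi=0\}$ by Lemma \ref{lem:axis}. So \eqref{comm} gives the last claim.
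\end{proof}

\subsection{End of the proof}

\emph{The measure $\mu$.} By \eqref{stat} and \eqref{gen}, $\int\cD a\,d\mu=0$ for all $a\in C_c^\infty$. The support of $\mu$ is therefore invariant under the flow, and it avoids the bands by Lemma \ref{lem:prop}. Test the equation with $\chi_j(y)\psi(\phi/\delta)$ and with $\chi_j(y)\psi((\phi-\pi)/\delta)$, where $\psi$ is a bump function, and let $\delta\to0$. Since $\sigma=\pm r\ne0$ on the lines $\sin\phi=0$, we find that $\mu$ gives them no mass.

By Lemma \ref{lem:flow}, $\mu$ is thus carried by the curves $\cT_j$. On each half of $\cT_j$ it equals $\fm_j(\phi)\,d\phi$, where $(\dot\phi\,\fm_j)'=\sigma\fm_j$. Equivalently,
\[
(\dot\phi\,\fm_j/p)'=\cD(1/p)\,\fm_j .
\]
The function $\cD(1/p)$ is bounded, and $\dot\phi/p=\tanh p/p$ is smooth and positive. So on each of the intervals $[0,\pi]$ and $[-\pi,0]$, $\fm_j$ is continuous, and it is either strictly positive or identically zero.

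\emph{The limit of $u_j$.} By Lemma \ref{lem:prop}, along a further subsequence,
\[
\langle u,\Op(a)\chi_ju_j\rangle\to\int_{\cT_j}a\,\cG\,d\mu\qquad\text{for some }\cG\in L^2(\cT_j,\mu).
\]
Applying \eqref{stat} to $W\Op(a)W(G-G_j)$ gives $\int(\cG\,\cD a+a\Gamma)\,d\mu=0$. Hence $\dot\cG=\Gamma$ on each half of $\cT_j$ which carries mass. By Lemma \ref{lem:axis}(b), the integral of $|\cG|^2$ over $\cT_j\cap\{|\phi|<\delta/2\}$ is at most $C\varepsilon^2\delta$ for small $\delta$. Since $\varepsilon$ is arbitrary, $\cG$ vanishes at the well. Therefore
\[
\cG(\phi)=\int_{\zeta(0)}^{\zeta(\phi)}e^{-t^2}\frac{dt}t ,
\]
the integral being taken along the curve $\zeta(\phi)=j\pi+Y(\phi)+ip(\phi)$.

For $j\ne0$, this curve starts and ends on the real axis and stays in a half-plane bounded by $\re\zeta=0$. So $\im\cG(\pm\pi)=0$. For $j=0$, it ends at the pole $\zeta=0$. The functions $(e^{-t^2}-1)/t$ and $\log(\sin t/t)$ are holomorphic for $|\re t|<\pi$ and real on the real axis. So the limit of $\im\cG$ is the total variation of $\arg\sin\zeta$, counted with its sign. By Lemma \ref{lem:flow},
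\begin{equation}\label{ends}
\im\cG(\pm\pi)=\pm\alpha(\pi)\,\delta_{j0}\qquad\text{on }\cT_j .
\end{equation}

\emph{The current.} We evaluate \eqref{ZJ} with Lemma \ref{lem:identity}. Outside the window both sides of that lemma contribute $O(e^{-k^{5/4}})$. Split the sum over $l$ in \eqref{middle} with the functions $\chi_j(y_l)$, $|j|\le j_1$, and a remainder, where $j_1$ is large.

On the support of the remainder, $G$ is holomorphic in discs of radius $R$. The kernels $(G(y)-G(y'))Q_l$ and $Q_l^1$ have Gaussian decay there. Moreover $\sum_le^{il\phi}Q_l(\bar\zeta,\zeta)$ is $O(h(1+y^2))$, since it vanishes at $h=0$. By (H1), the remainder thus contributes $O(h^2e^{-j_1^2})$.

Now consider the term with $\chi_j$. The constant $G_j$ cancels in the commutator, so we may replace $u^G$ by $u_j$. Terms containing derivatives of $\chi_j$ are negligible by Lemma \ref{lem:prop}. After division by $h^2$, this term therefore converges to
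\[
\int_{\cT_j}\Big(\tfrac i2(\bar\cG-\cG)\,\cD(1/p)+\frac{\im\Gamma}p\Big)d\mu
=\int_{\cT_j}\cD\Big(\frac{\im\cG}p\Big)d\mu
=\Big[\frac{\dot\phi}p\,\fm_j\,\im\cG\Big]_{-\pi}^{\pi}.
\]
The last step uses $(\dot\phi\,\fm_j)'=\sigma\fm_j$ on each half, and $\cG(0)=0$. We insert \eqref{ends} and \eqref{angle}, and let $j_1\to\infty$. This gives
\[
\lim\frac{\varkappa J}{h^2}=\frac{\pi z}{\sqrt{1-r^2}}\,\big(\fm_0(\pi)+\fm_0(-\pi)\big).
\]
By (H3), $\limsup\varkappa zJ/h^2\le0$. Hence $\fm_0(\pm\pi)=0$, so $\fm_0=0$, and $\mu$ vanishes near the strip $|y|\le\pi/2$. \qed

\section{Proof of Proposition \ref{prop:local} for irrational $\gamma/2\pi$}\label{sec:irr}

Here $W=1$ and $u=\Psi$, and we keep the notation of Section \ref{ssec:prelim}. Since $T\Op(a)=\Op(a(y,\phi+\gamma))+O(h)$, \eqref{stat} shows that $\mu$ is invariant under an irrational rotation. So $\mu=\bar\mu\otimes d\phi/2\pi$. For $a=a(y)$, \eqref{current} gives
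\[
Ta-a=h\Op\big(a'\sin y\,(z\sin y+r\cos\phi\cos y)\big)+O(h^2).
\]
Hence $\sin^2y\;\bar\mu$ is a multiple of Lebesgue measure. As $\bar\mu$ is locally finite, this multiple is zero, and $\bar\mu$ is carried by $\pi\Z$. It remains to show that $\bar\mu(\{0\})=0$.

Let $\cM_j$ be the class of matrices with a bounded number of nonzero diagonals, each of the form $h^jb(y)$ in the window. We require every derivative of $b$ to be bounded by a polynomial in $y$, uniformly in $h$. Commutation with $V$ or $V_1$ gains a factor $h$, so $X\mapsto V^*XV-X$ maps $\cM_j$ to $\cM_{j+1}$.

We have $G'(n)-G'(n-1)=g'(n)=-h(1+2y_n^2)\,g(n)/y_n$, and $\fs/y$ is smooth. So \eqref{current} gives $(T-1)G'(N)=D+[G,X]$. Here $X\in\cM_1$ is tridiagonal, and $D$ is diagonal with
\[
D=-h^2z\,(1+2y^2)\,e^{-y^2}\,\frac{\sin^2y}{y^2}+O(h^3e^{-y^2/2}).
\]
Conjugation by $e^{i\gamma N}$ multiplies the $d$-th diagonal of a matrix by $e^{id\gamma}$, which differs from $1$ for $d\ne0$. By induction on $j$, we can thus find $B\in\cM_1$ such that $X+(T-1)B$ is diagonal modulo $\cM_j$. We take $j$ so large that $[G,\cdot\,]$ maps $\cM_j$ to matrices with entries $O(h^3e^{-y^2/2})$. This is possible by \eqref{D}.

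Let $Z=G'(N)+[G,B]$, and put $B'=e^{i\gamma N}Be^{-i\gamma N}$. Then
\[
(T-1)Z=D+\big[G,\,X+(T-1)B\big]+h\big(V_1^*B'V-V^*B'V_1\big).
\]
The identity $V^*V=1$ implies $V_1^*V=V^*V_1$. So the last term is also a band matrix with entries $O(h^3e^{-y^2/2})$. With $\varkappa=\sum_n|g'(n)|$, the operator $Z-\varkappa\one(y<0)$ is admissible. By \eqref{stat} and (H1),
\[
\lim\frac{\varkappa J}{h^2}=z\int(1+2y^2)\,e^{-y^2}\,\frac{\sin^2y}{y^2}\,d\bar\mu=z\,\bar\mu(\{0\}).
\]
Now (H3) forces $\bar\mu(\{0\})=0$. \qed

\end{document}
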